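# PENTAGRAMS, POLYGONS AND MIXED STATES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Badziąg and coworkers determined the spectrum of the pentagram operator for five vectors in three dimensions. We allow any finite dimension and projectors of any rank, and show that each eigenvalue above the classical bound has a companion below it, confined to an explicit interval. This decides exactly which states violate a pentagram inequality. Only the largest and the two smallest eigenvalues of the state matter, and the boundary is a sextic. We then show that in higher dimensions longer odd polygons detect states that no pentagram detects. A violation first becomes possible when the ratio of the extreme eigenvalues of the state exceeds $3+\sqrt5$ for the pentagram, and $1+(2+o(1))/\ln n$ for the $n$-gon.

## 1. Introduction

Our subject is a cycle of $n=2m+1\ge5$ projectors on $\mathbb C^d$, of arbitrary ranks, with

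$$P_jP_{j+1}=0,\qquad j\in\mathbb Z_n . \tag{1}$$

We call this an $n$-gon, or a pentagram if $n=5$. A non-contextual assignment of truth values makes at most $m$ of the projectors true, so it obeys $\langle\sum_jP_j\rangle\le m$. It is convenient to subtract the bound and work with

$$X=\sum_jP_j-m . \tag{2}$$

A state $\rho$, with eigenvalues $p_1\ge\dots\ge p_d$, violates the inequality if ${\rm Tr}\,\rho X>0$. We ask for which states the projectors can be chosen so that this happens.

The pentagram inequality is due to Klyachko, Can, Binicioğlu and Shumovsky [1]. Badziąg, Bengtsson, Cabello, Granström and Larsson [2] proved that, for rank one and $d=3$, the possible characteristic polynomials of $X$ are exactly

$$\chi_t(x)=x^2(1+x)-t(1-x),\qquad 0\le t\le\Phi^{-5}, \tag{3}$$

where $\Phi=(1+\sqrt5)/2$. (Their parameter is $A=2-t$.) Mixed qutrit states were analysed on this basis in [3, 4], and higher ranks give nothing new on a qutrit [5]. As far as we know there has been no criterion for $d>3$, comparable to the Horodecki criterion for the CHSH inequality [6].

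The maximal violation of the $n$-gon inequality already occurs on a qutrit [7]. There the heptagon is more sensitive to noise than the pentagram [2], and for the optimal settings the set of violating states shrinks as $n$ grows [8]. Heptagons in higher dimensions were left open in [2]. Higher ranks are known to help in state-independent contextuality [9], and they will be essential here.

Section 2 contains a counting argument valid for all polygons. In section 3 we replace (3) by an interlacing law that holds for all ranks and dimensions. Section 4 draws the main conclusion: a state violates some pentagram inequality if and only if the unnormalised qutrit state ${\rm diag}(p_1,p_{d-1},p_d)$ does. In section 5 we construct polygons that outperform every pentagram, and in section 6 we prove that they are asymptotically optimal. Section 7 lists what remains open.

## 2. The polygon operator

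Write $X=X_+-X_-$ for the splitting into positive and negative parts. Let $x_1\ge\dots\ge x_d$ be the eigenvalues of $X$, and let $k$ of them be positive. Define the integer $\delta$ and the projectors $Q_j$ by

$$\delta=-{\rm Tr}X,\qquad Q_j=1-P_j-P_{j+1}.$$

Then

$$\sum_jQ_j=1-2X,\qquad X=P_0-Q_1-Q_3-\dots-Q_{2m-1}, \tag{4}$$

and the second identity can be shifted cyclically. A vector annihilated by all the $Q_j$ would obey $P_j\psi=\psi/2$, because $n$ is odd, and so it vanishes. Hence $1-2X$ is positive definite and $x_1<1/2$.

*Every $n$-gon obeys $k\le(m-1)\delta$. A pentagram also obeys $k\le d/3$.*

For the proof, note that $P_j+Q_j=P_{j+2}+Q_{j+1}$. A vector in the range of $P_0$ that is annihilated by $Q_1,Q_3,\dots,Q_{2m-3}$ therefore lies in the ranges of $P_2,\dots,P_{2m-2}$ too. The remaining projectors annihilate it. It is thus a joint eigenvector with $X=0$, and we can split it off without changing $k$ or $\delta$. Do so as long as possible, for all cyclic shifts.

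Let $r_j$ and $q_j$ be the ranks of $P_j$ and $Q_j$ on the space that remains. Then

$$r_0\le q_1+q_3+\dots+q_{2m-3},$$

and the trace of (4) gives $\delta\ge q_{2m-1}$. By cyclic symmetry $q_j\le\delta$ for all $j$, so $r_j\le(m-1)\delta$. Since $X\le P_j$ we have $k\le r_j$, which proves the first claim. For $m=2$ we have $q_1\ge r_0\ge k$, so $d\ge r_1+r_2+q_1\ge3k$. ∎

Joint eigenvectors with $X=0$ can of course also be added. This lets us embed a polygon in any higher dimension.

## 3. The pentagram operator

We first settle the spectra for rank one, which in four dimensions were left unclassified in [2]. Let $\lambda_1\ge\dots\ge\lambda_5$ be the eigenvalues of the Gram matrix of the five vectors. Up to zeros they are the eigenvalues of $X+2$.

*The possible spectra, in any dimension, are exactly the solutions of*

$$\lambda_i\ge0,\qquad\sum_i(\lambda_i-1)=0,\qquad\sum_i(\lambda_i-1)^3=0. \tag{5}$$

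*Those with $\lambda_5=0$ are the ones that occur in four dimensions.*

The Gram matrix is $1+A$, where $A$ is a weighted adjacency matrix of a 5-cycle. Thus ${\rm Tr}A={\rm Tr}A^3=0$, which is (5).

The converse is a small inverse eigenvalue problem of the kind studied in [10]. Put $\theta_i=\lambda_i-1$. Then $\theta_2\ge0\ge\theta_4$, since four numbers of one strict sign cannot cancel the fifth in both the sum and the sum of cubes. Give the cycle the real weights $y,z,w,z,y$, where

$$z^2=-\theta_2\theta_4,\qquad w=-\theta_2-\theta_4,\qquad 4y^2=\theta_1^2+\theta_3^2+\theta_5^2-\theta_2^2-\theta_4^2\ge0 .$$

The reflection symmetry splits off the block $\begin{pmatrix}0&z\\z&-w\end{pmatrix}$, with eigenvalues $\theta_2,\theta_4$. The remaining three eigenvalues have the same first three power sums as $\theta_1,\theta_3,\theta_5$, and so coincide with them. Finally $1+A\ge0$, so it is a Gram matrix. ∎

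We turn to arbitrary ranks. Write

$$\chi_t(x)=(1-x)(f(x)-t),\qquad f(x)=\frac{x^2(1+x)}{1-x},\qquad f'(x)=\frac{2x(1+x-x^2)}{(1-x)^2}.$$

The function $f$ is negative for $x<-1$. On $[-1,0]$ it rises from $0$ to $\Phi^{-5}$ and returns to $0$, and on $[0,1)$ it increases. For $0\le t\le\Phi^{-5}$ the roots of $\chi_t$ therefore obey

$$\sqrt5-2\ge\xi_1(t)\ge0\ge\xi_2(t)\ge\xi_3(t)\ge-1,\qquad \xi_1+\xi_2+\xi_3=-1. \tag{6}$$

The following interlacing law is what survives of (3).

*For any pentagram put $t_j=f(x_j)$, $1\le j\le k$. Then $t_j\le\Phi^{-5}$, so that $x_j=\xi_1(t_j)$. Moreover there are $k$ negative eigenvalues $y_1,\dots,y_k$ of $X$, counted with multiplicity, such that*

$$\xi_3(t_j)\le y_j\le\xi_2(t_j). \tag{7}$$

The proof uses two properties of $P=P_0$. The first is $X\le P$. For the second, introduce the projectors $E=P_1+P_2$ and $F=P_3+P_4$. We have $PEFP=PP_2P_3P=0$ and $XP=(E+F-1)P$. Hence

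$$PX(1+X)P=P(E+F-1)(E+F)P=P(EF+FE)P=0. \tag{8}$$

The first property says that $X_+\le S:=P+X_-$, and we exploit it through Douglas' factorisation [11]. With $S^{-1}$ the inverse on the range of $S$, put

$$T_0=PS^{-1}X_+^{1/2},\qquad T_1=X_-^{1/2}S^{-1}X_+^{1/2}.$$

Then $T_0+X_-^{1/2}T_1=X_+^{1/2}$, and $T_0^\dagger T_0+T_1^\dagger T_1=X_+^{1/2}S^{-1}X_+^{1/2}\le1$.

Take $\psi$ in the positive spectral subspace of $X$. Then $\varphi=T_1\psi$ lies in the negative one, and

$$v=T_0\psi=X_+^{1/2}\psi-X_-^{1/2}\varphi$$

lies in the range of $P$. Equation (8), applied to $v$, and the inequality $\|v\|^2+\|\varphi\|^2\le\|\psi\|^2$ become

$$\langle\varphi|X^2(1+X)|\varphi\rangle=\langle\psi|X^2(1+X)|\psi\rangle,\qquad
\langle\varphi|1-X|\varphi\rangle\le\langle\psi|1-X|\psi\rangle .$$

Consequently

$$\langle\varphi|\chi_t(X)|\varphi\rangle\ge\langle\psi|\chi_t(X)|\psi\rangle\qquad\text{for all } t\ge0 .$$

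If $0\le t<t_j$, the right hand side is positive definite on the span of the top $j$ eigenvectors. So $\chi_t(X)$ is positive definite on a $j$-dimensional subspace of the negative spectral subspace. Letting $t\to t_j$, we find at least $j$ negative eigenvalues at which $f\ge t_j$. Order the negative eigenvalues by decreasing value of $f$, and let $y_j$ be the $j$th. Then $f(y_j)\ge t_j>0$, which gives both $t_j\le\Phi^{-5}$ and (7). ∎

We will need a consequence for the lowest eigenvalue. If $k\ge1$, then

$$|x_d|\le\delta-k+\sum_{j=1}^k|\xi_3(t_j)| . \tag{9}$$

If $x_d$ is one of the $y_j$, this follows from (7) and $\delta\ge k$. Otherwise

$$|x_d|+\sum_j|y_j|\le{\rm Tr}X_-=\delta+\sum_{j\le k}x_j ,$$

and $x_j-|y_j|\le\xi_1(t_j)+\xi_2(t_j)=|\xi_3(t_j)|-1$.

## 4. The states that violate a pentagram inequality

Let $d\ge3$, and let $V(\rho)$ be the maximum of ${\rm Tr}\,\rho X$ over all pentagrams of all ranks. Define

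$$g(a,b,c)=\max_{0\le t\le\Phi^{-5}}\big[a\,\xi_1(t)+b\,\xi_2(t)+c\,\xi_3(t)\big],\qquad g_+=\max(g,0).$$

*For every state,*

$$g_+(p_1,p_{d-1},p_d)\ \le\ V(\rho)\ \le\ \sum_{j=1}^{\lfloor d/3\rfloor}g_+(p_j,p_{d-1},p_d). \tag{10}$$

*In particular, $\rho$ violates some pentagram inequality if and only if $g(p_1,p_{d-1},p_d)>0$.*

For the lower bound, place a qutrit pentagram with spectrum (3) on the three eigenvectors of $\rho$ concerned, and let $X=0$ on their complement. The value $0$ is attained by a pentagram with $X=0$.

For the upper bound we may assume $k\ge1$. Put $b=p_{d-1}$ and $c=p_d$. By von Neumann's trace inequality,

$${\rm Tr}\,\rho X\le\sum_ip_ix_i=\sum_i(p_i-b)x_i-b\delta\le\sum_{j\le k}(p_j-b)x_j+(b-c)|x_d|-b\delta .$$

Inserting (9) and using $\xi_1+\xi_2+\xi_3=-1$, we obtain

$${\rm Tr}\,\rho X\le\sum_{j\le k}\big[p_j\xi_1(t_j)+b\,\xi_2(t_j)+c\,\xi_3(t_j)\big]-c(\delta-k).$$

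By section 2 we have $k\le\delta$ and $k\le d/3$, and (10) follows. The criterion holds because $g$ is non-decreasing in its first argument. ∎

The two sides of (10) agree for every state when $d\le5$, so there the maximal violation is known exactly. They agree in any dimension if $g(p_2,p_{d-1},p_d)\le0$. For example, a pure state with visibility $v$ in white noise has

$$V(\rho)=\max\Big\{0,\ (\sqrt5-2)v-\frac{1-v}{d}\Big\}. \tag{11}$$

For $a\ge b\ge c$, (6) gives $g\le(a-c)(\sqrt5-2)-c$. Hence a violation always requires

$$p_1>(3+\sqrt5)\,p_d , \tag{12}$$

and by (11) the constant is sharp in every dimension.

The maximisation over $t$ can be removed from the criterion. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $(a,b,c)=(p_1,p_{d-1},p_d)$, and put

$$D=(s_1^2-4s_2)^3+4s_2^2(s_1^2-4s_2)+4s_1s_3(10s_2-3s_1^2)+100s_3^2 .$$

*The state violates some pentagram inequality if and only if*

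$$p_1>2p_d\quad\text{and}\quad D>0. \tag{13}$$

To see this, consider the smooth real projective cubic

$$C=(x+y+z)(xy+yz+zx)+xyz=0$$

and the line $\ell=ax+by+cz=0$. For $c\ne0$, the restriction of $c^2C$ to the line is

$$a(a-c)x^3+(a^2+c^2+2ab-4ac-bc)x^2y+(b^2+c^2+2ab-4bc-ac)xy^2+b(b-c)y^3 ,$$

whose discriminant is $c^2D$. The discriminant of $C$ on a line is a sextic polynomial in the coordinates of the line, so it equals $D$ also when $c=0$. Thus $D>0$ means that the line meets the cubic in three distinct real points.

In the chart $x+y+z=-1$, the points of the cubic are the orderings of the roots of those $\chi_t$ whose roots are all real. The range $0\le t\le\Phi^{-5}$ gives the oval. The only other range is $t\le-\Phi^5$, where two roots exceed $1$. On the oval the maximum of $\ell$ is $g$, while $\ell(-1,0,0)<0$.

If $g>0$, then $\ell$ changes sign at two points of the oval, and so $D>0$. The condition $a>2c$ follows from (12).

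Conversely, suppose that $a>2c$ and $D>0$. Consider the finite points off the oval, according to which coordinate is negative.

- If it is $x$, then $\ell<0$.
- If it is $z$, then $\ell>a-2c>0$.
- If it is $y$, then $\ell=(a-b)x-(b-c)z-b$. On this branch $z$ decreases strictly with $x$, because $f(x)=f(z)$ and $f$ is unimodal on $(1,\infty)$. So $\ell$ vanishes at most once.

The line has only one point at infinity. One of the three simple intersections therefore lies on the oval. There $\ell$ changes sign, and so $g>0$. ∎

## 5. Heptagons and beyond

Let $\tau_n$ be the infimum of $p_1/p_d$ over all states, in all dimensions, that violate an $n$-gon inequality. We have just found that $\tau_5=3+\sqrt5\approx5.236$. Longer polygons do better.

*For every odd $n\ge5$ there is an $n$-gon of rank $m-1$ projectors in dimension $n-2$, with $\delta=1$, whose positive eigenvalues are*

$$\frac{\sin\frac{\pi}{2n}}{\sin\frac{\pi}{2n}+\sin\frac{(4l+1)\pi}{2n}},\qquad l=1,\dots,m-1. \tag{14}$$

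We construct the $Q_j$ first. Put $\sigma=\sin(\pi/2n)$, $\kappa_0=m\pi/n$ and $\alpha=\pi-\kappa_0$, so that $\cos\kappa_0=\sigma$. For $0\le j,h\le n-1$ define

$$G_{hj}=\delta_{hj}-2\tan\frac{\pi}{2n}\,\sin(\alpha|h-j|),\qquad \epsilon_{hj}=(-1)^{h-j}\,{\rm sgn}(h-j).$$

Since $\sin\alpha(n-l)=(-1)^m\sin\alpha l$, the vectors $(e^{i\kappa j})_j$ with $\kappa=(m-2l)\pi/n$ diagonalise $G$. A geometric sum gives

$$\sum_{j=0}^{n-1}e^{i\kappa j}\sin\alpha j=\frac{\sin\alpha}{\cos\kappa-\cos\alpha},$$

so the eigenvalues of $G$ are

$$\frac{\cos\kappa-\sigma}{\cos\kappa+\sigma}. \tag{15}$$

The allowed $\kappa$ are spaced by $2\pi/n$ and include $\pm\kappa_0$, so none has $\kappa_0<|\kappa|\le\alpha$. Hence $G\ge0$, and its kernel is spanned by the two vectors with $\kappa=\pm\kappa_0$. Thus $G$ is the Gram matrix of unit vectors $|j\rangle$ spanning $\mathbb C^{n-2}$. Furthermore

$$\epsilon_{hj}G_{hj}=2\tan\frac{\pi}{2n}\,\sin\kappa_0(h-j),$$

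and the columns of this matrix lie in the kernel of $G$. This means that $\sum_h\epsilon_{hj}|h\rangle\langle h|j\rangle=0$.

Now set $Q_j=|j\rangle\langle j|$ and

$$A_j=\sum_{l=0}^{n-1}(-1)^lQ_{j+l}=Q_j+\sum_h\epsilon_{hj}Q_h .$$

We have $A_j|j\rangle=|j\rangle$ and $A_j+A_{j+1}=2Q_j$. It follows that $A_{j+1}^2=(2Q_j-A_j)^2=A_j^2$. This common square fixes every $|j\rangle$, so it is the identity.

Therefore $P_j=(1-A_j)/2$ is a projector, of trace $m-1$. Since $P_j+P_{j+1}=1-Q_j$ is also a projector, (1) holds. By (4) and (15), $\delta=1$ and the eigenvalues of $X$ are $\sigma/(\sigma+\cos\kappa)$ with $\kappa\ne\pm\kappa_0$. The positive ones are (14). ∎

Embed this polygon in any dimension $d\ge n-2$. Let $\rho$ have the eigenvalue $p_1$ on the positive spectral subspace of $X$, and $p_d$ elsewhere. Then

$${\rm Tr}\,\rho X=(p_1-p_d)\,{\rm Tr}X_+-p_d,\qquad\text{so}\qquad \tau_n\le1+\frac1{{\rm Tr}X_+}. \tag{16}$$

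For $n=5$ we recover the regular pentagram. For $n=7$ we get rank two projectors in five dimensions, with a double positive eigenvalue $\approx0.198$. Hence $\tau_7<3.53$. The state ${\rm diag}(4,4,1,1,1)/11$ violates this heptagon inequality, although by (12) it violates no pentagram inequality of any rank.

For general $n$, note that (14) is symmetric under $l\to m-l$, and that $\sin\frac{(4l+1)\pi}{2n}\le(4l+1)\sigma$. Listed in the order $l=1,m-1,2,m-2,\dots$, the $i$th eigenvalue is therefore at least $1/(2i+4)$. Thus

$${\rm Tr}X_+\ge\frac12\sum_{i=3}^{m+1}\frac1i>\frac12\ln\frac n6 . \tag{17}$$

## 6. The logarithm is optimal

No choice of ranks or dimension improves on (17), even in the leading constant.

*Every odd $n$-gon in dimension $d$ obeys*

$${\rm Tr}X_+\le\frac\delta2\Big(1+\ln\min\{n,\,2d+1\}\Big). \tag{18}$$

The proof associates to the polygon a nilpotent matrix whose imaginary part has small rank. Controlling the real part of such an operator through determinants and subharmonic functions is an idea from Matsaev's theory of Volterra operators [12]. We prove the estimate that we need directly.

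**A nilpotent matrix.** Let $W_j$ be an isometry onto the range of $Q_j$, and let $W=(W_0,\dots,W_{n-1})$. By (4), $WW^\dagger=1-2X$ is invertible and $W$ has $d+2\delta$ columns. So its kernel has dimension $2\delta$. Write

$$W^\dagger W=1+H,\qquad H=L+L^\dagger,\qquad B=i(L-L^\dagger),$$

where $L$ is strictly lower block triangular. Then $H\ge-1$. Its eigenvalues are the numbers $-2x_i$, together with $-1$ taken $2\delta$ times.

The telescoping sum

$$\sum_h\epsilon_{hj}Q_h=\sum_{l=1}^{n-1}(-1)^lQ_{j+l}=P_{j+1}-P_j$$

annihilates $W_j$. In block form this reads $WZ(L-L^\dagger)Z=0$, where $Z={\rm diag}((-1)^j)$. Hence

$${\rm rank}\,B\le2\delta,\qquad H+iB=2L^\dagger\ \text{ is nilpotent}. \tag{19}$$

**An averaged spectrum.** Let $\nu$ be the eigenvalue counting measure of $H+sB$, averaged over real $s$ with the weight $d\mu=ds/\pi(1+s^2)$. For $v>0$ put

$$N(v)=\nu\big((-\infty,-1/v)\big).$$

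By the min-max principle, adding $sB$ raises the number of eigenvalues below a given level by at most the number of negative eigenvalues of $sB$. It lowers it by at most the number of positive ones. Each of these two numbers has average $\frac12{\rm rank}\,B\le\delta$. Comparing with the known spectrum of $H$, we get

$$N(v)\le\delta\quad(v\le1),\qquad\qquad N(v)\ge\delta+\#\{j:x_j>1/2v\}\quad(v>1). \tag{20}$$

For real $u$ define

$$\gamma(u)=\int\ln|1+u\lambda|\,d\nu(\lambda)=\int\ln\big|\det(1+uH+usB)\big|\,d\mu(s).$$

By (19) the determinant is a polynomial in $s$ that equals $1$ at $s=i$. For each of its roots $s_0$, Poisson's formula gives $\int\ln|s-s_0|\,d\mu\ge\ln|i-s_0|$, with equality if $s_0$ is real. Therefore $\gamma\ge0$.

All the roots are real when $1+uH$ is positive definite, so $\gamma$ vanishes on an interval $(-\varepsilon,1)$. Also $\gamma(u)=O(\ln|u|)$ at infinity, since $\ln(1+|\lambda|)$ is $\nu$-integrable. In particular $\gamma(u)/u$ is square integrable.

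The function $\Lambda(z)=\int\ln(1+z\lambda)\,d\nu$ is analytic for ${\rm Im}\,z>0$. Its real part is the Poisson integral of $\gamma$, and $\Lambda(iy)\to0$ as $y\to0$. Thus

$$\frac{\Lambda(z)}z=\frac1{\pi i}\int\frac{\gamma(u)\,du}{u(u-z)} .$$

For almost every $v>0$ we have ${\rm Im}\,\Lambda(v+i0)=-\pi N(v)$, and so

$$\frac{\pi^2N(v)}v={\rm P.V.}\!\int\frac{\gamma(u)\,du}{u(u-v)}. \tag{21}$$

For $v<1$ the integrand is non-negative. Letting $v\to1$, Fatou's lemma and (20) give

$$\int\frac{\gamma(u)\,du}{u(u-1)}\le\pi^2\delta . \tag{22}$$

**A weighted count.** For $R>0$ let

$$M(v)=\frac1{v^2}-\frac1{v^2+R^2}.$$

Multiply (21) by $vM(v)$ and integrate over $v>1$. The Hilbert transform is skew-adjoint on $L^2$, so

$$\pi^2\int_1^\infty NM\,dv=\int\frac{\gamma(u)}{u(u-1)}K(u)\,du,\qquad K(u)=(u-1)\,{\rm P.V.}\!\int_1^\infty\frac{vM(v)}{u-v}\,dv .$$

Only $u<0$ and $u>1$ contribute. For $u<0$ we have $0<(u-1)/(u-v)<1$, so $K\le\int_1^\infty vM\,dv=\frac12\ln(1+R^2)$. For $u>1$, partial fractions give

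$$K=\Big(1-\frac1u\Big)\Big[\eta\ln(u-1)+\frac{1-\eta}2\ln(1+R^2)\Big]+\frac{(u-1)R\arctan R}{u^2+R^2},\qquad \eta=\frac{R^2}{u^2+R^2}.$$

The last term is at most $\pi/4$. By concavity of the logarithm and $\eta u^2\le R^2$, the square bracket is at most $\frac12\ln(1+2R^2)$. With (22) we conclude that

$$\int_1^\infty NM\,dv\le\delta\Big[\frac12\ln(1+2R^2)+\frac\pi4\Big]. \tag{23}$$

On the other hand $\int_a^\infty M\,dv\ge1/a-\pi/2R$. Using this with $a=1$ and with $a=1/2x_j>1$, we find from (20) that

$$\int_1^\infty NM\,dv\ge\delta+2\,{\rm Tr}X_+-\frac{\pi(k+\delta)}{2R}. \tag{24}$$

We may assume $k\ge1$, so that $\delta\ge1$ and $k\le d-1$. Together with section 2 this gives $k+\delta\le w\delta$, where $w=\min\{m,d\}$. Choose $R=\pi w/2$. Then (23) and (24) yield

$$2\,{\rm Tr}X_+\le\delta\Big[\frac12\ln\Big(1+\frac{\pi^2w^2}2\Big)+\frac\pi4\Big]\le\delta\Big[\ln(2w+1)+\ln\frac{\pi}{\sqrt8}+\frac\pi4\Big].$$

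The two constants add up to less than $1$, which proves (18). ∎

Every state obeys ${\rm Tr}\,\rho X\le(p_1-p_d)\,{\rm Tr}X_+-p_d\delta$. Combining this with (16), (17) and (18), we arrive at

$$1+\frac{2}{1+\ln n}\ \le\ \tau_n\ \le\ 1+\frac2{\ln(n/6)},\qquad n\ge7. \tag{25}$$

Alternatively we can fix $d\ge6$ and allow all odd polygons. Then the threshold for $p_1/p_d$ lies between

$$1+\frac{2}{1+\ln(2d+1)}\qquad\text{and}\qquad 1+\frac2{\ln((d+1)/6)},$$

where the upper value comes from taking $n=d+1$ or $n=d+2$. In high dimensions odd cycles therefore detect states whose eigenvalues are all nearly equal, at the exact asymptotic rate $2/\ln d$. The pentagram threshold, by contrast, does not move with the dimension.

## 7. Open questions

The criterion (13) is complete, but for $d\ge6$ the size of the violation is in general only bracketed by (10). Its exact value for all states is not determined here.

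For $n\ge7$ we have found the largest possible ratio ${\rm Tr}X_+/\delta$ only up to an additive constant. The polygon of section 5 is exactly optimal for $n=5$. Is it so for every odd $n$?

Finally, the advantage of the longer polygons comes from having several positive eigenvalues, and it appears for states with several large eigenvalues. Whether any polygon can beat the pentagram threshold in (11), for a single pure state in white noise, is a separate question that we leave open.
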